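\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathcal{N}}
\newcommand\HH{\mathcal{H}}
\newcommand\MM{\mathcal{M}}
\newcommand\EE{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\der{\partial}
\newcommand\ol{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\numberwithin{equation}{section}

\begin{document}
\title[Contact discontinuities and dead water]
{Contact discontinuities and dead water for the steady Euler system in an infinite duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

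\begin{abstract}
We study steady subsonic flows of the full Euler system in a planar duct with $C^{1,\alpha}$ walls. The incoming flow is any shear flow with lower semicontinuous Mach number. It may have infinitely many contact discontinuities, and no sign condition is imposed. We prove that there is at most one forward subsonic flow, and that there is one if either the incoming Mach number or the perturbation of the walls is small. The threshold does not depend on the shape of the incoming profile, and the flow can be continued until it becomes sonic. In general it contains regions of fluid at rest. For finitely many uniform layers it never stagnates, and the contact discontinuities are smooth. Finally, already for two uniform layers, the set of incoming Mach numbers that admit a subsonic flow need not be an interval.
\end{abstract}

\maketitle

\section{Introduction}
The density $\rho$, velocity $\bm u=(u,v)$ and pressure $p$ of a steady planar flow of polytropic gas satisfy the \emph{Euler system}
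\begin{equation}\label{euler}
\dv(\rho\bm u)=0,\qquad \dv(\rho\bm u\otimes\bm u)+\nabla p=0,\qquad \dv(\rho\bm uB)=0 .
\end{equation}
For a fixed exponent $\gamma>1$, the Bernoulli function, the entropy and the Mach number are
\[
B=\frac12|\bm u|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac p{\rho^\gamma},\qquad M=|\bm u|\sqrt{\frac{\rho}{\gamma p}} .
\]
The flow is \emph{subsonic} where $M<1$. In the absence of shocks, $B$ and $S$ are constant on streamlines. A streamline across which they jump is a \emph{contact discontinuity}. It is a free boundary with an unknown state on each side.

Bae \cite{Bae} proved that the flat contact discontinuity between two uniform subsonic layers in an infinite duct is stable under small $C^{1,\alpha}$ perturbations of the walls that approach their limits in $H^1$. Bae and Park \cite{BP} treated small perturbations of the incoming flow. Smooth flows in general ducts were constructed in \cite{XX1,XX2,CDX,DXX}, starting from a question of Bers \cite{Bers} on the critical mass flux.

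Two later works are closest to ours, and both assume $C^{2,\alpha}$ walls. Chen, Huang, Wang and Xiang \cite{CHWX} obtained flows with contact discontinuities in general ducts at low Mach number. Their incoming data are piecewise $C^{1,1}$ and satisfy sign conditions at both walls and at each jump. Chen, Deng and You \cite{CDY} consider piecewise $C^{1,\alpha}$ data with one jump and no sign condition. They solve the problem on a maximal interval of wall amplitudes around the flat duct, and show that at a finite endpoint the flow approaches either a sonic state or stagnation.

In this paper we remove the stagnation alternative, the sign conditions and nearly all regularity assumptions on the incoming flow. Theorem \ref{T1} gives uniqueness without any smallness. It gives existence in every $C^{1,\alpha}$ duct for all lower semicontinuous Mach number profiles below a constant that depends only on the duct and on $\gamma$. By Theorem \ref{T3}(a), the solution persists until it becomes sonic. For this to be true one must allow \emph{dead water}, that is, regions where $\bm u=0$ (Proposition \ref{dead}). Such regions are classical in jet theory, see \cite{ACF} for two fluids. Li, L\"u, Shahgholian and Xie \cite{LLSX} constructed them in ducts for incompressible flow with the Poiseuille profile upstream. Theorem \ref{T2} shows that there is no stagnation for finitely many uniform layers, throughout the subsonic range. It also extends the stability result of \cite{Bae} to all bounded measurable subsonic shear flows with a positive lower bound.

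One would next like a critical incoming Mach number that separates existence from nonexistence. Theorem \ref{T3}(b) shows that there is none, even for two uniform layers in a smooth duct.

The main estimate is a modulus of continuity for the pressure that depends neither on the regularity of the profile nor on a lower bound for the speed. It comes from the elliptic system for the pressure and the flow direction, which is also used in \cite{CHWX,CDY}, and from Lebesgue's oscillation argument (compare \cite{OZ}). A Morrey estimate at the contact discontinuities then excludes stagnation for layered flows. General flows are obtained as limits of layered ones, with the div--curl lemma used as in \cite{CHW}. We also use the Euler--Lagrange transformation as in \cite{CCF,Bae}, the substitution principle of Munk and Prim \cite{MP}, and two classical devices described in \cite{Bers}: subsonic truncation, and the concavity of the pressure as a function of the velocity.

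Section \ref{S2} states the main theorems and reduces them to a truncated problem. Section \ref{S3} solves that problem, and Section \ref{S4} proves the main theorems.

\section{Problems and main theorems}\label{S2}
\subsection{Asymptotic states at far field}
Fix $\alpha\in(0,1)$. For $\Lambda\ge1$, let $\HH_\Lambda$ be the set of pairs $h=(h_-,h_+)$ with $\|h_\pm\|_{C^{1,\alpha}(\R)}\le\Lambda$ and $h_+-h_-\ge1/\Lambda$. Put
\[
\N=\{(x,y):h_-(x)<y<h_+(x)\},\qquad
\sigma=\|h_-+1\|_{C^{1,\alpha}(\R)}+\|h_+-1\|_{C^{1,\alpha}(\R)},
\]
and $\|h'\|_\infty=\max_\pm\sup|h_\pm'|$. In the main theorems we assume, with no rate, that
\begin{equation}\label{flat}
h_\pm(x)\to\pm1\quad\text{as }x\to-\infty .
\end{equation}

An \emph{incoming flow} is a state $U_l(y)=(u_l(y),0,p_l,\rho_l(y))$, $y\in[-1,1]$. Here $p_l>0$ is a constant, $u_l\ge0$ and $\rho_l>0$ are Borel functions, $u_l>0$ a.e., and $\rho_l$, $1/\rho_l$ are bounded. We write $B_l,S_l,M_l$ for its Bernoulli function, entropy and Mach number, and require $\ol M:=\sup M_l<1$. Set
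\[
\psi_l(y)=\int_{-1}^y\rho_lu_l\,dt,\qquad m=\psi_l(1).
\]
Our only regularity assumption is
\begin{equation}\label{L}
M_l(y)=\essliminf_{t\to y}M_l(t)\quad\text{for all }y\in[-1,1].
\end{equation}
It can be arranged by changing $u_l$ on a null set exactly when $M_l$ agrees a.e.\ with a lower semicontinuous function. This includes all profiles that are continuous a.e., and hence all profiles of bounded variation. At a jump, \eqref{L} selects the smaller one-sided limit. A \emph{step function} will mean a function that is piecewise constant with finitely many jumps and is normalized as in \eqref{L}.

Let
\[
\tau(M)=\Bigl(1+\frac{\gamma-1}2M^2\Bigr)^{-\gamma/(\gamma-1)},\qquad P_l(y)=\frac{p_l}{\tau(M_l(y))}.
\]
On the streamline issuing from height $y$ one has $p=\tau(M)P_l(y)$, so $P_l$ is the stagnation pressure. If $U_l$ is carried into a parallel subsonic flow of pressure $p$, where $\tau(1)\sup P_l<p\le\inf P_l$, then the moving fluid has width
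\begin{equation}\label{W}
W(p)=\Bigl(\frac{p_l}p\Bigr)^{1/\gamma}\int_{-1}^1
\frac{M_l\,dy}{\sqrt{M_l^2-\frac2{\gamma-1}\bigl((p/p_l)^{(\gamma-1)/\gamma}-1\bigr)}} .
\end{equation}
This function is strictly increasing, see \eqref{jp} below. If the width of $\N$ tends to $w_r$ as $x\to\infty$, we let $p_r$ be the largest $p$ with $W(p)\le w_r$, provided there is such a $p$. It may happen that $W(p_r)<w_r$. Then $p_r=\inf P_l$, and the moving fluid cannot fill the duct.

\subsection{Problems and main theorems}
\begin{problem}\label{P1}
Find $U=(u,v,p,\rho)\in L^\infty(\N)$ with $p,\rho>0$ such that:
\begin{itemize}
\item[(i)] \eqref{euler} holds in the sense of distributions;
\item[(ii)] $\rho\bm u=(\psi_y,-\psi_x)$, where $\psi=0$ on the lower wall, $\psi=m$ on the upper wall, and $\psi(x,y)\to\psi_l(y)$ as $x\to-\infty$ for $|y|<1$;
\item[(iii)] $|v|\le Ku$ a.e.\ for some constant $K>0$;
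\item[(iv)] $(B,S)=(B_l,S_l)\circ\psi_l^{-1}\circ\psi$ a.e.;
\item[(v)] $\esssup M<1$.
\end{itemize}
\end{problem}
Condition (ii) contains the slip condition. Condition (iii) says that the flow is forward: it excludes recirculation, but allows $\bm u=0$. Condition (iv) says that $B$ and $S$ are transported from upstream. The uniformly subsonic flows of \cite{Bae,CHWX,CDY} satisfy these conditions.

\begin{theorem}\label{T1}
Let $h\in\HH_\Lambda$ satisfy \eqref{flat}, and let $U_l$ satisfy \eqref{L}.
\begin{itemize}
\item[(a)] Problem \ref{P1} has at most one solution.
\item[(b)] For each $M_*\in(0,1)$ there are $\eps_0,C_0>0$, depending only on $\gamma,\alpha,\Lambda,M_*$, such that if
\[
\ol M\le M_*\quad\text{and}\quad \ol M^2\sigma\le\eps_0,
\]
then Problem \ref{P1} has a solution, and $|p-p_l|\le C_0\,p_l\ol M^2\sigma$.
\item[(c)] For every solution, $p$ is uniformly continuous and $|v|\le\|h'\|_\infty u$. As $x\to-\infty$, $p\to p_l$ uniformly and $U(x+\cdot,\cdot)\to U_l$ in $L^1_{loc}$. If $h_\pm$ have limits at $+\infty$, then $p_r$ is defined, and as $x\to\infty$, $p\to p_r$ uniformly and $v(x+\cdot,\cdot)\to0$ in $L^1_{loc}$.
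\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $h\in\HH_\Lambda$ satisfy \eqref{flat}. For each $M_*\in(0,1)$ there is $\eps_1=\eps_1(\gamma,\alpha,\Lambda,M_*)>0$ with the following property. Suppose that either
\begin{itemize}
\item[(a)] $M_l$ is a step function and Problem \ref{P1} has a solution, or
\item[(b)] $\inf M_l>0$, $\ol M\le M_*$ and $\ol M^2\sigma\le\eps_1(\inf M_l)^2$, where \eqref{L} is not assumed.
\end{itemize}
Then Problem \ref{P1} has exactly one solution, and $\essinf u>0$. The functions $p$ and $v/u$ are H\"older continuous in $\ol\N$. For $|t|<1$, the streamline $\{\psi=\psi_l(t)\}$ is the graph of a $C^\infty$ function $g_t$. In case {\rm(b)}, $|p-p_l|\le C_0\,p_l\ol M^2\sigma$ and $\|g_t-t\|_{C^k(\R)}\le C\sigma$ for every $k$, with $C=C(k,t,U_l,\gamma,\alpha,\Lambda,M_*)$.
\end{theorem}

Now replace $u_l$ by $\mu u_l$, and $h_\pm$ by $h^\zeta_\pm=\pm1+\zeta(h_\pm\mp1)$. Let $\mathcal O$ be the open set of $(\mu,\zeta)\in(0,\infty)\times\R$ with $\inf(h^\zeta_+-h^\zeta_-)>0$. Let $\mathcal S\subset\mathcal O$ be the set where $\mu\ol M<1$ and Problem \ref{P1} has a solution.

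\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Under the assumptions of Theorem \ref{T1}, $\mathcal S$ is open. The function $\esssup_\N M$ is continuous on $\mathcal S$ and tends to $1$ at every point of $\mathcal O\cap\der\mathcal S$.
\item[(b)] There are a $C^\infty$ duct, straight outside a bounded set, and an incoming flow of two uniform layers, such that $\{\mu:(\mu,1)\in\mathcal S\}$ is not an interval.
\end{itemize}
\end{theorem}
By Theorem \ref{T2}(a), the flows in (b) have no stagnation. Changing the mass flux in \cite{CHWX} multiplies $M_l$ by a constant, and we shall see that solvability depends on $U_l$ only through $M_l$. Thus (b) applies to that parameter as well.

Dead water cannot be excluded from Theorem \ref{T1}.
\begin{proposition}\label{dead}
In Theorem \ref{T1}, let $h_+\equiv1$, let $M_l$ be continuous and strictly increasing, and suppose that $W_*:=W(P_l(-1))<\infty$. Then every solution of Problem \ref{P1} is at rest in $\N\cap\{y<1-W_*\}$.
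\end{proposition}
For example, $M_l=\mu(2+y)$ with $\mu<1/3$ gives $W_*<\sqrt8$. We do not study the regularity of the boundary of the dead water. We also leave open whether Theorem \ref{T1} extends to all measurable profiles outside the range of Theorem \ref{T2}(b).

\smallskip
We make two reductions. First, with $t=\psi_l^{-1}(\psi)$, apply the substitution \cite{MP}
\[
(\rho,\bm u,p)\mapsto\Bigl(\frac\rho{\rho_l(t)},\ \sqrt{\frac{\rho_l(t)}{p_l}}\,\bm u,\ \frac p{p_l}\Bigr).
\]
It replaces $\psi$ by a bi-Lipschitz function of $\psi$, divides the momentum flux by $p_l$, and preserves $M$ and the streamlines. The last equation of \eqref{euler} follows from (ii) and (iv). Hence we may and do assume $p_l=\rho_l=1$. The incoming flow is then described by $m$ and $P=P_l\circ\psi_l^{-1}$. Since $\psi_l$ and its inverse preserve null sets, \eqref{L} is equivalent to the same property of $P$.

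Second, we truncate the equation of state. Fix $\delta\in(0,1/2]$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[\tau(1-\delta),\infty)$ and $\chi=0$ on $(-\infty,\tau(1-\delta/2)]$. Define $\mathsf r$ on $(-\infty,1]$ by $\mathsf r(1)=1$ and $\mathsf r'(t)=\chi(t)(t^{1/\gamma})'$. For $1\le P\le1/\tau(1)$ and $p\le P$, set
\[
\varrho(P,p)=P^{1/\gamma}\mathsf r(p/P),\qquad
q(P,p)=\Bigl(2\int_p^P\frac{dp'}{\varrho(P,p')}\Bigr)^{1/2},
\]
and $j=\varrho q$, $\MM=q\sqrt{\varrho_p}$. For $p\ge\tau(1-\delta)P$, these are the density, speed, mass flux density and Mach number of the polytropic gas with $S=1$ and stagnation pressure $P$. The truncation does not increase $q$ or $\varrho_p$, so $\MM\le1-\delta/2$ for all $p\le P$. Moreover,
\begin{equation}\label{jp}
\varrho\asymp1,\qquad j^2\asymp q^2\asymp P-p,\qquad q_p=-\frac1j,\qquad j_p=-\frac{1-\MM^2}q ,
\end{equation}
where $\asymp$ denotes two-sided bounds by positive constant multiples.

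From now on, \emph{data} are a duct $h\in\HH_\Lambda$, a number $m\in(0,2\sqrt\gamma]$, and a Borel function $P:[0,m]\to[1,\ol P]$ with $\ol P\le1/\tau(1)$. Condition \eqref{flat} is not required. Put $\EE=\ol P-1+m^2$. For data coming from $U_l$ we take $\ol P=1/\tau(\ol M)$, and then $\EE\le C\ol M^2$.

A \emph{flow} is a pair $(\psi,p)$ with the following properties. The function $p$ is bounded, and $\psi$ is Lipschitz with wall values $0$ and $m$. For some $K>0$,
\begin{equation}\label{flow}
|\psi_x|\le K\psi_y,\qquad p\le P(\psi),\qquad|\nabla\psi|=j(P(\psi),p)\quad\text{a.e.}
\end{equation}
Finally, the momentum equations in \eqref{euler} hold with $\rho=\varrho(P(\psi),p)$ and $\rho\bm u=(\psi_y,-\psi_x)$. A flow is \emph{regular} if $\essinf\psi_y>0$. The solutions of Problem \ref{P1} with $M\le1-\delta$ are precisely the flows with $p\ge\tau(1-\delta)P(\psi)$ a.e.\ and $\psi\to\psi_l$ upstream.

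\begin{problem}\label{P2}
Find a flow such that $p\in C(\ol\N)$ and $p\le P(\psi)$ at every point of $\ol\N$.
\end{problem}

In a straight duct of width $w$ this is explicit if $P$ is lower semicontinuous. Let $p_w$ be the largest $p\le\min P$ with $\int_0^mds/j(P(s),p)\le w$. The \emph{shear flow} has pressure $p_w$ and speed $q(P(s),p_w)$ on the horizontal streamline $\{\psi=s\}$. Any remaining width is filled by a strip of dead water, inserted at a minimum point of $P$. If $P$ is a step function, the integral diverges at $p=\min P$, so the shear flow is regular.

\begin{theorem}\label{T4}
If $P$ is lower semicontinuous, Problem \ref{P2} has a solution with
\begin{equation}\label{E}
\begin{gathered}
|\psi_x|\le\|h'\|_\infty\psi_y,\qquad 0\le\ol P-p\le C\EE,\\
|p(X)-p(X')|\le C\EE\sigma\,\omega(|X-X'|)\quad\text{for }|X-X'|\le1,
\end{gathered}
\end{equation}
where $\omega(r)=(\log(2/r))^{-1/2}$ and $C=C(\gamma,\alpha,\Lambda,\delta)$. If $P$ is a step function, this solution is regular.
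\end{theorem}

\section{Proof of Theorem \ref{T4}}\label{S3}
We write $\nabla^\perp=(-\der_2,\der_1)$. We often use the maximum principle for a uniformly elliptic equation $\dv(H\nabla w)=0$ in a strip. It holds if $w$ is bounded and continuous up to the boundary, or if its $H^1$ norms on pieces of unit length are bounded. Indeed, if $k$ exceeds the supremum of the boundary values, the Caccioppoli and Poincar\'e inequalities show that $E(R)=\int_{|x|<R}|\nabla(w-k)_+|^2$ grows at most linearly and satisfies $E(R)\le C(E(R+1)-E(R))$. Hence $E=0$.

\subsection{Euler--Lagrange transformation and uniqueness}
Let $(\psi,p)$ be a flow, and extend $\psi$ by $0$ below the duct and by $m$ above it. Then $\psi$ is nondecreasing in the directions $(\pm1,K)$. So each set $\{\psi=s\}\cap\ol\N$ is the region between two Lipschitz graphs, possibly equal, whose Lipschitz constants are bounded independently of $s$. Let $y=\vphi(x,s)$ be the lower graph. On $\Sigma=\R\times(0,m)$, write $\hat g(x,s)=g(x,\vphi(x,s))$.

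The map $T(x,y)=(x,\psi(x,y))$ collapses the dead water, but for a.e.\ $x$ it carries the measure $\rho u\,dy$ to $ds$. Hence null sets of $\Sigma$ correspond to null subsets of the moving fluid $\{\bm u\ne0\}$. For a.e.\ $x$ and all $y_1<y_2$,
\begin{equation}\label{width}
\bigl|\{y\in(y_1,y_2):\bm u\neq0\}\bigr|=\int_{\psi(x,y_1)}^{\psi(x,y_2)}\frac{\sqrt{1+(\hat v/\hat u)^2}}{j(P,\hat p)}\,ds .
\end{equation}
For $\phi\in C_c^\infty(\Sigma)$ we have
$\int_\Sigma\vphi\phi_x=\int_\N y\rho\bm u\cdot\nabla(\phi\circ T)=-\int_\N\rho v\,\phi\circ T$. Therefore
\begin{equation}\label{slope}
\vphi_x=\hat v/\hat u .
\end{equation}

By the vertical momentum equation, there is a Lipschitz function $\Theta$ on $\ol\N$ with $\nabla\Theta=(p+\rho v^2,-\rho uv)$. Since $|\Theta_y|\le C\psi_y$, we have $\Theta=\Phi\circ T$, where $\Phi=\hat\Theta$ is Lipschitz on $\ol\Sigma$. The chain rule in the moving fluid gives
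\begin{equation}\label{Phi}
\Phi_x=\hat p,\qquad\Phi_s=-\hat v,\qquad\text{and so}\qquad \hat v_x+\hat p_s=0 .
\end{equation}
Call the flow \emph{admissible} if
\begin{equation}\label{adm}
\Phi(x',s)-\Phi(x,s)\le P(s)(x'-x)\quad\text{for all }x<x'\text{ and all }s\in[0,m].
\end{equation}
This always holds for a.e.\ $s$. As $\Phi$ is continuous, every flow is admissible when $P$ has the property \eqref{L}.

Solutions of Problem \ref{P2} are admissible for any $P$. Indeed, $p=P(s)$ in the interior of $\{\psi=s\}\cap\N$, so the continuous function $p$ is constant on the fibres of $T$. Since $T:\ol\N\to\ol\Sigma$ is proper and onto, $\hat p$ is continuous on $\ol\Sigma$. Thus $\Phi_x=\hat p\le P$ everywhere.

\begin{lemma}\label{energy}
Consider two flows with the same $m,P,\delta$, in ducts with the same upper wall and with lower walls $h_-+g$ and $h_-$ respectively. Here $g\ge0$ has compact support. Suppose that both flows are admissible, or that one of them is both regular and admissible. Then
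\[
\int_\Sigma|\hat{\bm u}_1-\hat{\bm u}_2|^2\,dx\,ds\le C\int_\R g\,dx .
\]
If $p_1\ge\tau(1-\delta)P(\psi_1)$ and $p_2\ge\tau(1/2)P(\psi_2)$, then $C$ depends only on $\gamma$. If $g=0$, then $\hat{\bm u}_1=\hat{\bm u}_2$, $\hat p_1=\hat p_2$, and $\vphi_1-\vphi_2$ is independent of $x$ for a.e.\ $s$.
\end{lemma}
\begin{proof}
For fixed $P$, the relation $|\bm u|=q(P,p)$ defines $p=\mathsf p(\bm u)$ on $\R^2$. By \eqref{jp}, $D\mathsf p=-\varrho\bm u$, and $-D^2\mathsf p$ has the eigenvalues $\varrho$ and $\varrho(1-\MM^2)$. Hence, with $\varrho$ evaluated at $\bm u$,
\begin{equation}\label{concave}
\mathsf p(\bm u)-\mathsf p(\bm w)+\varrho\bm u\cdot(\bm u-\bm w)\ge c|\bm u-\bm w|^2 .
\end{equation}

For $\{i,k\}=\{1,2\}$, let $F_i=(\Phi_i-\Phi_k)\circ T_i$. The sum $F_1+F_2$ is Lipschitz and vanishes outside the larger duct. Put
\[
D(x)=\int_\R(F_1+F_2)\,dy,\qquad e(x)=\int_0^m|\hat{\bm u}_1-\hat{\bm u}_2|^2ds .
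\]
By \eqref{Phi}, $|F_1+F_2|\le\int_0^m|\hat v_1-\hat v_2|\,ds$, so $D^2\le Ce$.

At a.e.\ point of the moving fluid of flow $i$,
\[
\der_xF_i=p_i-\hat p_k\circ T_i+\rho_iv_i(v_i-\hat v_k\circ T_i).
\]
At a.e.\ point of its dead water we have $\nabla\psi_i=0$ and $\der_x(\Phi_i\circ T_i)=p_i=P(\psi_i)$. There $\der_xF_i\ge0$, by \eqref{adm} for flow $k$. This step is not needed if flow $i$ is regular. Between the two lower walls $\psi_1=0$, and $\der_xF_1\ge-\sup|p_1|-\sup|p_2|$. Finally,
\[
\sum_{i=1}^2\int\rho_iu_i(u_i-\hat u_k\circ T_i)\,dy=\sum_{i=1}^2\int_0^m(\hat u_i-\hat u_k)\,ds=0 .
\]
Add this identity to $D'$, and use \eqref{concave} and $ds=\rho_iu_i\,dy\le C\,dy$. We get
\begin{equation}\label{ric}
D'\ge ce-Cg .
\end{equation}

Outside the support of $g$ it follows that $D'\ge c'D^2$. Since $D$ does not blow up, $D\le0$ near $+\infty$ and $D\ge0$ near $-\infty$. Integrating \eqref{ric} proves the estimate. The assertions for $g=0$ follow from it and \eqref{slope}.

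Under the additional pressure bounds, $p_i$ and $\rho_i\bm u_i$ are bounded in terms of $\gamma$. On the half of the segment $[\hat{\bm u}_1,\hat{\bm u}_2]$ next to $\hat{\bm u}_2$, we have $1-\MM^2\ge c(\gamma)$. Thus the constants in \eqref{concave} and \eqref{ric} depend only on $\gamma$.
\end{proof}

\subsection{A linear estimate}
The constant in the next lemma does not depend on the lower ellipticity bound $\lambda$.

\begin{lemma}\label{linear}
Let $h\in\HH_\Lambda$, and let $\mathcal B$ be a measurable symmetric matrix with $\lambda I\le\mathcal B\le I$ for some $\lambda>0$. Suppose that $\xi,f\in H^1_{loc}(\N)\cap C(\ol\N)$, that $\xi$ is bounded, and that
\[
\nabla^\perp f=\mathcal B\nabla\xi\ \text{ in }\N,\qquad\xi=h_\pm'\ \text{ on the walls}.
\]
Then $|f(X)-f(X')|\le C(\alpha,\Lambda)\,\sigma\,\omega(|X-X'|)$ for $|X-X'|\le1$.
\end{lemma}
\begin{proof}
An orientation preserving bi-Lipschitz map with Jacobian matrix $J$ preserves the form of the system and replaces $\mathcal B$ by $J\mathcal BJ^T/\det J$. After dividing $f$ by a constant, we may therefore work in $\R\times(0,1)$. All balls and circles below are intersected with this strip.

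\emph{(Step 1)} Let $0<\ell\le1/4$. Suppose first that the boundary values $g_\pm$ of $\xi$ satisfy $|g_\pm|\le1$ and $|g_\pm'|\le1/\ell$. Then $|\xi|\le1$. We claim that
\begin{equation}\label{piece}
\osc_{B_r(X)}f\le C(\log(1/\ell))^{3/2}\omega(r)\qquad\text{for }r\le1 .
\end{equation}

Let $d$ be the distance from $X$ to the boundary, and let $R=\frac12\max(\ell,d)$. Put $\bar g=0$ if $d\ge\ell$. Otherwise put $\bar g(x,y)=g_\pm(x)$, using the nearer wall. Then $|\nabla\bar g|\le1/R$, and $\xi-\bar g$ vanishes on the part of the boundary in $B_{2R}(X)$. Test $\dv(\mathcal B\nabla\xi)=0$ with $\eta^2(\xi-\bar g)$, where $\eta$ is a cutoff, and use the Cauchy--Schwarz inequality for $\mathcal B$. This gives
\[
\int_{B_R}|\nabla f|^2\le\int_{B_R}\mathcal B\nabla\xi\cdot\nabla\xi\le C .
\]
Let $r\le R/2$. Since $(\osc_{\der B_t}f)^2\le2\pi t\int_{\der B_t}|\nabla f|^2$, there is $t\in(r,\sqrt{rR})$ with $\osc_{\der B_t}f\le C(\log(R/r))^{-1/2}$.

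For $k\ge\max_{\der B_t}f$, let $w=(f-k)_+$ in $B_t$ and $w=0$ elsewhere. As $\mathcal B^{-1}\ge I$ and $\xi-\bar g$ vanishes on the wall,
\[
\int|\nabla w|^2\le\int\nabla\xi\cdot\nabla^\perp w=\int\nabla\bar g\cdot\nabla^\perp w\le\frac1R\int|\nabla w| .
\]
So $\int|\nabla w|\le|\{w>0\}|/R$. The Sobolev inequality shows that $Y(k)=\int w$ satisfies $Y\le CR^{-1}(-Y')^{3/2}$, where $-Y'=|\{w>0\}|\le\pi t^2$. Integrating, we see that $Y$ vanishes once $k$ exceeds $\max_{\der B_t}f+Ct/R$. The same argument applies to $-f$. Therefore
\begin{equation}\label{local}
\osc_{B_r(X)}f\le C(\log(R/r))^{-1/2}\qquad\text{for }r\le R/2 .
\end{equation}

This gives \eqref{piece} for $r\le\ell^3$. Two points at distance at most $2$ can be joined, through the middle line of the strip, by a chain of $C\log(1/\ell)$ balls of the form $B_{R/2}(X)$. So $\osc_{B_1}f\le C\log(1/\ell)$ by \eqref{local}. This gives \eqref{piece} for $r>\ell^3$.

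\emph{(Step 2)} By mollifying at dyadic scales, write $h'_\pm=\sum_{k\ge2}g^k_\pm$ with
\[
|g^k_\pm|\le C\sigma2^{-k\alpha},\qquad|(g^k_\pm)'|\le C\sigma2^{k(1-\alpha)}.
\]
Let $\xi_k$ be the bounded solution of $\dv(\mathcal B\nabla\xi_k)=0$ with boundary values $g^k_\pm$, and let $\nabla^\perp f_k=\mathcal B\nabla\xi_k$. By the maximum principle, $\sum\xi_k=\xi$ uniformly. By the Caccioppoli inequality, $\sum\nabla f_k=\nabla f$ in $L^2_{loc}$. Apply \eqref{piece} to $f_k$ with $\ell=2^{-k}$, and use $\sum k^{3/2}2^{-k\alpha}<\infty$.
\end{proof}

\subsection{Regular flows}
For $z=(a,b)$ with $b>0$, put $\nu=\sqrt{1+a^2}$, define $p$ by $j(P,p)=\nu/b$, and let
\[
u=q/\nu,\qquad v=qa/\nu,\qquad L(P,z)=q\nu+pb=u+va+pb .
\]
Differentiation with \eqref{jp} gives
\begin{equation}\label{hess}
D_zL=(v,p),\qquad D_z^2L\,\theta\cdot\theta=\frac q{\nu^3}\theta_1^2+\frac{q\nu}{1-\MM^2}\Bigl(\frac{a\theta_1}{\nu^2}-\frac{\theta_2}b\Bigr)^2 .
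\end{equation}
For a regular flow, $T$ is bi-Lipschitz and $\nabla\vphi=(\hat v/\hat u,1/(\hat\rho\hat u))$ stays in a compact subset of $\{b>0\}$. By \eqref{Phi},
\begin{equation}\label{bvp}
\dv D_zL(P(s),\nabla\vphi)=0\ \text{ in }\Sigma,\qquad\vphi(\cdot,0)=h_-,\quad\vphi(\cdot,m)=h_+ .
\end{equation}

Each compact subset of $\{b>0\}$ lies in the interior of a closed disc $\mathcal D=\{|z-z_0|\le r_0\}\subset\{b>0\}$. Given $\mathcal D$, put $\tilde L=\chi L+N G(|z-z_0|)$. Here $\chi\in C_c^\infty(\{b>0\})$ equals $1$ near $\mathcal D$. The smooth function $G$ vanishes on $[0,r_0]$, and has $G''>0$ on $(r_0,\infty)$ and $G''=1$ near infinity. For large $N$ we have $D_z^2\tilde L\asymp I$ on $\R^2$, uniformly in $P$, and $\tilde L=L$ on $\mathcal D$.

\begin{lemma}\label{reg}
Let $\vphi$ solve \eqref{bvp} with $\tilde L$ in place of $L$, with bounded $H^1$ norms on pieces of unit length. Then $\xi=\vphi_x$ and $\Pi=\tilde L_b(P,\nabla\vphi)$ belong to $H^1_{loc}(\Sigma)\cap C^\beta(\ol\Sigma)$ for some $\beta>0$, and
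\begin{equation}\label{conjL}
\nabla^\perp\Pi=D_z^2\tilde L\,\nabla\xi,\qquad|\xi|\le\|h'\|_\infty,\qquad\xi=h'_\pm\ \text{ on }\der\Sigma .
\end{equation}
The H\"older bounds depend only on $\tilde L,m,\alpha,\Lambda$ and the $H^1$ bound. If $\nabla\vphi\in\mathcal D$ a.e., then $\vphi$ comes from a regular flow.
\end{lemma}
\begin{proof}
The difference quotients of $\vphi$ in $x$ solve uniformly elliptic equations in divergence form. By the maximum principle they are bounded by $\|h'\|_\infty$. Their boundary values are bounded in $C^\alpha$. So they are bounded in $C^\beta(\ol\Sigma)$, by the global De Giorgi--Nash estimate \cite[Theorem 8.29]{GT}, and in $H^1_{loc}(\Sigma)$. This proves the assertions on $\xi$.

The chain rule gives $\der_xD_z\tilde L=D_z^2\tilde L\,\nabla\xi$, and by the equation the left side is $\nabla^\perp\Pi$. The Caccioppoli inequality now gives $\int_{B_r}|\nabla\Pi|^2\le Cr^{2\beta}$ whenever $B_{2r}\subset\Sigma$. Morrey's lemma, applied along chains of such balls, bounds the $C^\beta(\ol\Sigma)$ seminorm of $\Pi$. The $H^1$ bound on $\vphi$ then bounds $\Pi$.

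Suppose that $\nabla\vphi=(a,b)\in\mathcal D$. Let $\psi(x,\cdot)$ be the inverse of $\vphi(x,\cdot)$, and let $p=\Pi\circ T$. Then \eqref{flow} holds. In $\Sigma$, dropping hats, we have $v_x+p_s=0$ and
\[
(u+pb)_x=(L-va)_x=pb_x-av_x=(pa)_s .
\]
Test these two equations with $\phi(x,\vphi(x,s))$, where $\phi\in C_c^\infty(\N)$, and use $ds=\rho u\,dy$. This gives the vertical and the horizontal momentum equation.
\end{proof}

Since $\tilde L_{bb}\asymp1$, the gradient $\nabla\vphi$ is a Lipschitz function of $(\xi,\Pi)$, uniformly in $s$. In particular, uniform convergence of $(\xi,\Pi)$ implies uniform convergence of $\nabla\vphi$.

\begin{proposition}\label{apriori}
For any Borel $P$, a regular flow has continuous pressure and satisfies \eqref{E}.
\end{proposition}
\begin{proof}
Lemma \ref{reg} gives continuity and the first inequality of \eqref{E}. Regard $\xi=v/u$ as a function on $\N$. With $J=\left(\begin{smallmatrix}1&0\\a&b\end{smallmatrix}\right)$, the system \eqref{conjL} becomes $\nabla^\perp p=\mathcal A\nabla\xi$, where $\mathcal A=b^{-1}JD_z^2L\,J^T$. By \eqref{hess},
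\[
\mathcal A\theta\cdot\theta=\frac{qj}{\nu^4}\Bigl[(\theta_1+a\theta_2)^2+\frac{(a\theta_1-\theta_2)^2}{1-\MM^2}\Bigr].
\]
So, with constants depending only on $\gamma,\Lambda,\delta$,
\begin{equation}\label{conjE}
\nabla^\perp p=\mathcal A\nabla\xi,\qquad\mathcal A\asymp(P(\psi)-p)\,I .
\end{equation}

The function $f=-\log(\ol P-p)$ therefore satisfies $\nabla^\perp f=\mathcal B\nabla\xi$ with $\mathcal B=\mathcal A/(\ol P-p)\le CI$. Since the flow is regular, $\mathcal B$ has some positive lower bound. Lemma \ref{linear} gives $|f(X)-f(X')|\le C\sigma\omega(|X-X'|)$.

On a.e.\ cross-section of $\N$ there is a set of positive length where $\psi_y\le\Lambda m$. There $P(\psi)-p\le Cm^2$, and so $\ol P-p\le C\EE$. The oscillation of $f$ on a cross-section is bounded, so $\ol P-p\le C\EE$ everywhere. The estimate for $f$ now gives the last line of \eqref{E}.
\end{proof}

\begin{proposition}\label{layers}
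If $P$ is a step function, every regular flow satisfies $P(\psi)-p\ge c$, where $c>0$ depends only on $P,m,\gamma,\alpha,\Lambda,\delta$.
\end{proposition}
\begin{proof}
Let $P=P_i$ on $(s_{i-1},s_i)$, with $P_i\ne P_{i+1}$. The constants below do not depend on $\essinf\psi_y$.

\emph{(Step 1)} We show that each interface $\Gamma=\{\psi=s_i\}$ is bounded in $C^{1,\beta}$ for some fixed $\beta>0$. Assume $P_i<P_{i+1}$, the other case being symmetric. On $\Gamma$ we have $p\le P_i$. By \eqref{E}, $\nabla\psi$ is bounded and $p$ has a fixed modulus of continuity. Hence a neighbourhood of $\Gamma$ of fixed size lies in the two adjacent layers, and $P_{i+1}-p\ge c$ in it.

Flatten $\Gamma$ by $y\mapsto y-\vphi(x,s_i)$. In a disc $B_{2r_1}$ of fixed radius centred on $\Gamma$, the system \eqref{conjE} holds with $\mathcal A\asymp w^2I$. Here $w=1$ in the upper half and $w=\sqrt{P_i-p}$ in the lower half. Put
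\[
E(r)=\int_{B_r}\mathcal A\nabla\xi\cdot\nabla\xi=\int_{B_r}\nabla^\perp p\cdot\nabla\xi .
\]
Since $\mathcal A\le CI$ and $|\xi|\le\Lambda$, the Caccioppoli inequality gives $E(r_1)\le C$.

Fix a generic $r<r_1$. Let $\mathcal C^\pm$ be the upper and lower halves of $\der B_r$, and let $p_0=P_i-w_0^2$, $w_0\ge0$, be the value of $p$ at one of their common endpoints. By Stokes' formula,
\[
E(r)=\Bigl|\int_{\der B_r}(p-p_0)\,d\xi\Bigr| .
\]
Above $\Gamma$ we have $|\nabla p|\le C|\nabla\xi|$. Below it, $|\nabla w|=|\nabla p|/(2w)\le Cw|\nabla\xi|$. So the Cauchy--Schwarz inequality gives, with $\kappa=C\sqrt{rE'(r)}$,
\[
\int_{\mathcal C^\pm}w|\nabla\xi|\le\kappa,\qquad\osc_{\mathcal C^+}p\le\kappa,\qquad\osc_{\mathcal C^-}w\le\kappa .
\]
The contribution of $\mathcal C^+$ to $E(r)$ is thus at most $\kappa^2$. On $\mathcal C^-$ we have $p-p_0=w_0^2-w^2$. If $w_0\ge2\kappa$, then $|w_0^2-w^2|\le3\kappa w$, and $\mathcal C^-$ contributes at most $3\kappa^2$. If $w_0<2\kappa$, then $w\le3\kappa$, and $\mathcal C^-$ contributes at most
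\[
\int_{\mathcal C^-}w^2|\nabla\xi|+w_0^2\Bigl|\int_{\mathcal C^-}d\xi\Bigr|\le3\kappa^2+8\Lambda\kappa^2 .
\]

Hence $E(r)\le CrE'(r)$, and so $E(r)\le Cr^{2\beta}$ for a fixed $\beta\in(0,\alpha]$. In particular, $\int_{B_r^+}|\nabla\xi|^2\le Cr^{2\beta}$ on the upper half discs with any centre on $\Gamma$. By the Poincar\'e inequality, the mean of $\xi$ over $B_r^+$ is within $Cr^\beta$ of its value at the centre, and the means for two centres at distance $r$ differ by at most $Cr^\beta$. So $\xi|_\Gamma=\vphi_x(\cdot,s_i)$ is bounded in $C^\beta(\R)$.

\emph{(Step 2)} Each layer $\{s_{i-1}<\psi<s_i\}$ is now a duct with $C^{1,\beta}$ walls of bounded norm. Its width is bounded below, because $\psi_y\le C$. In this layer, \eqref{conjE} allows us to apply Lemma \ref{linear} to $-\log(P_i-p)$. So this function has bounded oscillation on each cross-section of the layer. Almost every such cross-section contains a set of positive length where $\psi_y\ge(s_i-s_{i-1})/(2\Lambda)$, and there $P_i-p\ge c$. The proposition follows.
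\end{proof}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$ and $0\le\theta\le1$, let $h^{R,\theta}_\pm$ be the $4R$-periodic function equal to $\pm1+\theta\chi(x/R)(h_\pm\mp1)$ on $[-2R,2R]$. These ducts belong to $\HH_{C\Lambda}$, and their parameters $\sigma$ are at most $C$ times that of $h$.

\begin{proposition}\label{exist}
Let $P$ be Borel. Suppose that $\R\times(-1,1)$ carries a regular flow independent of $x$. Suppose also that all regular flows in the ducts $h^{R,\theta}$ satisfy $P(\psi)-p\ge c$ a.e., with the same $c>0$. Then $\N$ carries a regular flow.
\end{proposition}
\begin{proof}
By the hypothesis and Proposition \ref{apriori}, there is a compact set $Q\subset\{b>0\}$ that contains $\nabla\vphi$ a.e.\ for all these flows. Choose $\mathcal D$ with $Q$ in its interior. For fixed $R$, let $\vphi^\theta$ minimize the integral of $\tilde L(P(s),\nabla\vphi)$ over one period, among periodic functions with boundary values $h^{R,\theta}_\pm$. It is the only periodic solution of the modified problem, and it is bounded in $H^1$ uniformly in $\theta$. By Lemma \ref{reg} and uniqueness, $\theta\mapsto\nabla\vphi^\theta$ is continuous into $L^\infty$.

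The set of $\theta$ with $\nabla\vphi^\theta\in Q$ a.e.\ is closed and contains $0$. It is also open. Indeed, for nearby $\theta$ we have $\nabla\vphi^\theta\in\mathcal D$, so $\vphi^\theta$ comes from a regular flow, and hence $\nabla\vphi^\theta\in Q$. Thus $\nabla\vphi^1\in Q$.

Now let $R\to\infty$. By Lemma \ref{reg}, a subsequence converges locally uniformly together with its gradients. The limit solves \eqref{bvp} and has $\nabla\vphi\in Q$.
\end{proof}

\subsection{Compactness}
We write $(m_n,P_n)\to(m,P)$ if $m_n\to m>0$ and, after $[0,m_n]$ is identified with $[0,m]$ by a dilation, $P_n\to P$ in $L^1$ and for every $s\in[0,m]$,
\begin{equation}\label{Gamma}
\liminf P_n(s_n)\ge P(s)\ \text{ for all }s_n\to s,\qquad P_n(s_n)\to P(s)\ \text{ for some }s_n\to s .
\end{equation}
A constant sequence converges in this sense when $P$ is lower semicontinuous.

\begin{lemma}\label{compact}
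Let $(\psi_n,p_n)$ solve Problem \ref{P2} with data $(h^n,m_n,P_n)$, $h^n\in\HH_\Lambda$, and satisfy \eqref{E} with a common constant. Suppose that $h^n\to h$ locally uniformly and $(m_n,P_n)\to(m,P)$. Then a subsequence converges to a solution $(\psi,p)$ of Problem \ref{P2} with data $(h,m,P)$. The functions $\psi_n,p_n,\hat p_n$ converge locally uniformly, and $\bm u_n$ converges a.e.
\end{lemma}
\begin{proof}
Extend $p_n$ outside the duct as a constant on vertical half-lines. Along a subsequence, $\psi_n\to\psi$ and $p_n\to p$ locally uniformly, and $\nabla\psi_n\to\nabla\psi$ weakly$^*$. Extend $j$ by $0$ for $p>P$, and put $j_n=|\nabla\psi_n|$ and $j_\infty=j(P(\psi),p)$. Integrals below are over compact subsets of $\N$.

\emph{(Step 1)} We claim that
\begin{equation}\label{label}
\int|P_n(\psi_n)-P(\psi)|\,\der_y\psi_n\to0 .
\end{equation}
For a continuous function $\tilde P$, bound the first factor by
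\[
|P_n-\tilde P|(\psi_n)+|\tilde P(\psi_n)-\tilde P(\psi)|+|\tilde P-P|(\psi).
\]
For the first term, change variables. The second tends to $0$ uniformly. For the third, use weak convergence and then change variables. The upper limit in \eqref{label} is thus at most $C\|P-\tilde P\|_{L^1}$, which proves the claim.

Since $j_n\le C\der_y\psi_n$, we may assume that $j_n|P_n(\psi_n)-P(\psi)|\to0$ a.e. Where $j_\infty>0$, \eqref{Gamma} and \eqref{jp} give $\liminf j_n>0$. There $P_n(\psi_n)\to P(\psi)$, so $j_n\to j_\infty$ and $\rho_n\to\varrho(P(\psi),p)$. Where $j_\infty=0$, the same reasoning excludes a subsequence with $j_n$ bounded away from $0$. Hence $j_n\to j_\infty$ a.e., and $|\bm u_n|$ converges a.e.

\emph{(Step 2)} Let $Z$ be a weak$^*$ limit of $Z_n=\rho_n\bm u_n\otimes\bm u_n$. The sequence $\dv Z_n=-\nabla p_n$ converges in $H^{-1}_{loc}$. For bounded $2\times2$ matrix fields with this property, the determinant is weakly continuous, by the div--curl lemma \cite{Mu}. So $\det Z=0$. Choose a measurable unit vector field $\bm e$ with $Z\bm e=0$. Then $\int\rho_n(\bm u_n\cdot\bm e)^2\to0$, and $\bm u_n\cdot\bm e\to0$ a.e.\ along a subsequence.

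The cone $\{|v|\le\Lambda u\}$ contains no pair of opposite nonzero vectors. Together with Step 1, this shows that $\bm u_n$ converges a.e. Therefore $|\nabla\psi|=j_\infty$, and the momentum equations pass to the limit.

\emph{(Step 3)} Let $(x,y)\in\ol\N$ and $s=\psi(x,y)$. Choose $s_n\to s$ with $P_n(s_n)\to P(s)$, and points $(x,y_n)$ of the closed ducts with $\psi_n(x,y_n)=s_n$. A limit point $y'$ of $y_n$ satisfies $\psi(x,y')=s$ and $p(x,y')\le P(s)$. If $y'\ne y$, the open segment between the two points lies in the interior of $\{\psi=s\}\cap\N$. There $\nabla p=0$ by the momentum equations. So $p(x,y)\le P(s)$ in either case, and $(\psi,p)$ solves Problem \ref{P2}.

Finally, let $(x_n,s_n)\to(x,s)$, and choose $y_n$ with $\psi_n(x_n,y_n)=s_n$. Every limit point $y$ has $\psi(x,y)=s$. Hence $\hat p_n(x_n,s_n)=p_n(x_n,y_n)\to\hat p(x,s)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
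If $P$ is a step function, Propositions \ref{apriori}--\ref{exist} give a regular flow that satisfies \eqref{E}. It has $p\le P_i$ on each closed layer, so it solves Problem \ref{P2}.

For lower semicontinuous $P$, divide $[0,m]$ into $2^n$ equal intervals. Let $P_n$ be the step function whose value on each open interval is the minimum of $P$ over its closure. Then $P_n\le P$, and lower semicontinuity gives the first part of \eqref{Gamma}. Hence $P_n\to P$ pointwise, and $(m,P_n)\to(m,P)$. Apply Lemma \ref{compact} to the corresponding regular flows. The bounds \eqref{E} pass to the limit. \hfill$\Box$

\smallskip
By Lemma \ref{energy}, all solutions of Problem \ref{P2} with given data have the same $\hat p$. It depends continuously on the data.

\begin{lemma}\label{cont}
Let $P_n,P$ be lower semicontinuous with $(m_n,P_n)\to(m,P)$, and let $h^n\in\HH_\Lambda$ converge to $h$ uniformly on $\R$. Then $\hat p_n\to\hat p$ uniformly on $\ol\Sigma$.
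\end{lemma}
\begin{proof}
Take the solutions of Theorem \ref{T4}, and suppose that $|\hat p_n-\hat p|(x_n,s_n)\ge\eps>0$ along a subsequence. Translate both flows by $x_n$. By Lemma \ref{compact}, along a further subsequence both translates converge to solutions of Problem \ref{P2} with the same data. These have different $\hat p$, contrary to Lemma \ref{energy}.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}
\begin{lemma}\label{small}
Let $m,P$ come from an incoming flow with $\ol M\le1-\delta$. Every flow satisfying \eqref{E} has $|p-1|\le C(\gamma,\alpha,\Lambda,\delta)\,\ol M^2\sigma$.
\end{lemma}
\begin{proof}
We have $\int_0^mds/j(P,1)=2$. By \eqref{jp} and \eqref{E}, $\der_p\log j\le-c/\ol M^2$ in the relevant range of pressures. Consider a generic cross-section, of width $w$. Then $|\log(w/2)|\le C\sigma$.

If $p\ge1+t$ on it with $t>0$, then \eqref{width} gives $w\ge2\exp(ct/\ol M^2)$. If $p\le1-t$ on it, then it contains no dead water, and \eqref{width} gives $w\le2\sqrt{1+\sigma^2}\exp(-ct/\ol M^2)$. In both cases $t\le C\ol M^2\sigma$. By \eqref{E}, the oscillation of $p$ on the cross-section is also at most $C\ol M^2\sigma$.
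\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Two solutions of Problem \ref{P1} are flows for a common $\delta$, and they are admissible by \eqref{L}. By Lemma \ref{energy}, $\vphi_1-\vphi_2$ is independent of $x$. Both functions tend to $\psi_l^{-1}(s)$ as $x\to-\infty$, so they coincide. Hence $\psi_1=\psi_2$, and $p_1=p_2$ by \eqref{flow}. This proves (a).

Next, let $(\psi,p)$ be the solution of Theorem \ref{T4} for any lower semicontinuous $P$. Suppose that the walls have limits at one end, with limiting width $w$. By Lemma \ref{compact}, every sequence of translates towards this end has a subsequence that converges to a solution of Problem \ref{P2} in the straight duct. Comparing the limit with the shear flow by Lemma \ref{energy}, we find that it has $p\equiv p_w$ and $v=0$. Hence, at this end,
\begin{equation}\label{far}
p\to p_w\ \text{ uniformly},\qquad v(x+\cdot,\cdot)\to0\ \text{ in }L^1_{loc}.
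\end{equation}

Now let the data come from $U_l$, and let $\ol M\le1-\delta$. At $-\infty$ we have $w=2=\int_0^mds/j(P,1)$, so $p_w=1$. By \eqref{width}, the limit has no dead water, and its stream function is $\psi_l$. Thus $\psi\to\psi_l$, and the translates of $U$ converge to $U_l$ in $L^1_{loc}$. This convergence survives undoing the substitution of Section \ref{S2}, because \eqref{label} also holds with the fixed function $\rho_l\circ\psi_l^{-1}$ in place of $P_n$ and $P$.

By the argument for (a), a solution of Problem \ref{P1} with $M\le1-\delta$ must be this flow. Therefore, when $\ol M\le1-\delta$,
\begin{equation}\label{crit}
\text{Problem \ref{P1} has a solution with }M\le1-\delta
\iff\essinf_\Sigma\frac{\hat p}P\ge\tau(1-\delta).
\end{equation}
For such a solution, the downstream pressure satisfies $p_w\ge\tau(1-\delta)\sup P$. The truncation is inactive above this value, so $p_w=p_r$. Part (c) now follows from \eqref{E} and \eqref{far}.

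For (b), take $\delta=(1-M_*)/2$. Then $\tau(1-\delta)P\le\tau(1-\delta)/\tau(M_*)<1$. By Lemma \ref{small}, the condition in \eqref{crit} holds if $\eps_0$ is small. \hfill$\Box$

\begin{proof}[Proof of Proposition \ref{dead}]
The solution is the limit of the regular flows $\psi_n$ in the proof of Theorem \ref{T4}. Let $\vphi^\flat_n$ describe the shear flow with profile $P_n$ in $\R\times(-\Lambda,1)$. It is regular, and its pressure is less than $P(0)$. The difference $\vphi_n-\vphi^\flat_n$ solves a uniformly elliptic equation and has nonnegative boundary values. Hence
\[
\vphi_n(x,s)\ge\vphi_n^\flat(s)\ge1-\int_s^m\frac{ds'}{j(P_n(s'),P(0))}.
\]
Fix $s\in(0,m)$. Since $P_n\to P$ uniformly and $P>P(0)$ on $[s,m]$, the right side has a limit larger than $1-W_*$. So $\psi\le s$ in $\{y\le1-W_*\}$. Let $s\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
In case (a), the solution is unique and is the regular flow of Theorem \ref{T4}.

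In case (b), take $\delta=(1-M_*)/2$. We have $\inf P\ge1+\frac\gamma2(\inf M_l)^2$. If $\eps_1$ is small, Proposition \ref{apriori} and Lemma \ref{small} show that all regular flows in the ducts $h^{R,\theta}$ and $h$ satisfy
\[
\tau(1-\delta)\ol P\le p\le1+\tfrac\gamma4(\inf M_l)^2 .
\]
The flat duct carries the regular flow $U_l$. So Proposition \ref{exist} gives a regular flow in $\N$. It solves Problem \ref{P2} and has $M\le1-\delta$.

The difference $\vphi-\psi_l^{-1}$ solves a uniformly elliptic equation, so $|\vphi-\psi_l^{-1}|\le\sigma$. By Lemma \ref{reg}, limits of its translates towards $-\infty$ solve such an equation with zero boundary values, and hence vanish. So we have a solution of Problem \ref{P1}. It is regular and admissible, and uniqueness follows from Lemma \ref{energy} as before.

In both cases Lemma \ref{reg} gives the H\"older continuity. For smoothness we use the local form of \cite[Theorem 2.2]{DK}. Let $H(x,s)$ be bounded, uniformly elliptic, measurable in $s$, and uniformly continuous in $x$, uniformly in $s$. If $w\in H^1_{loc}$ solves $\dv(H\nabla w)=\dv F$ and $2\le r<\infty$, then on interior balls
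\begin{equation}\label{DK}
\|\nabla w\|_{L^r(B)}\le C\bigl(\|w\|_{L^2(2B)}+\|F\|_{L^r(2B)}\bigr).
\end{equation}
By Lemma \ref{reg}, this applies to $H=D_z^2\tilde L(P(s),\nabla\vphi)$.

Put $\vphi_k=\der_x^k\vphi$. We show by induction that $\nabla\vphi_k\in L^r_{loc}$ for all $k\ge1$ and $r<\infty$. For $k=1$ this is \eqref{DK} with $F=0$. In general $\dv(H\nabla\vphi_k)=\dv F_k$, where $F_k$ is a sum of products of $z$-derivatives of $\tilde L$ with components of $\nabla\vphi_i$, $1\le i<k$. Take a difference quotient of this equation in $x$. By the induction hypothesis, the new right side is the divergence of a field bounded in every $L^r_{loc}$. So \eqref{DK} gives the assertion for $k+1$.

Thus each $\vphi_k$ is continuous in $\Sigma$, and $g_t=\vphi(\cdot,\psi_l(t))$ is smooth. The estimates are uniform under translation in $x$. In case (b) they start from $|\vphi_1|\le\sigma$, so each of them is at most $C\sigma$. \hfill$\Box$

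\subsection{Proof of Theorem \ref{T3}}
(a) Under the dilation used in \eqref{Gamma}, $P$ depends continuously on $\mu$ in the uniform norm. By Lemma \ref{cont}, $I_\delta(\mu,\zeta)=\essinf_\Sigma\hat p/P$ is continuous on $\mathcal O\cap\{\mu\ol M\le1-\delta\}$.

At a point of $\mathcal S$, choose $\delta$ with $\mu\ol M<1-\delta$ and $\esssup M<1-\delta$. Then $I_\delta>\tau(1-\delta)$ in a neighbourhood. By \eqref{crit} this neighbourhood lies in $\mathcal S$, and $\tau(\esssup M)=I_\delta$ there.

Suppose next that points $(\mu_n,\zeta_n)\in\mathcal S$ with $\esssup M\le1-\delta$ converge to a point of $\mathcal O$. Since $\hat p\to1$ upstream, we have $\mu_n\ol M\le1-\delta$. By continuity and \eqref{crit}, the limit lies in the open set $\mathcal S$, and so not in $\der\mathcal S$. This proves (a).

\smallskip
(b) We place a thin bump on the lower wall. It will lie in nearly stagnant fluid at one Mach number, and reach into the fast layer at a smaller one.

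\emph{(Step 1)} Let $h_+\equiv1$. Let $h_-$ be smooth and nonincreasing, equal to $-1$ for $x\le-1$ and to $-2$ for $x\ge1$. For $0\le\ell\le1$, take $p_l=\rho_l=1$ and
\[
M_l=\tfrac35\mu\ \text{ on }[-1,-1+\ell],\qquad M_l=\mu\ \text{ on }(-1+\ell,1].
\]
The corresponding functions $P_\ell$ are lower semicontinuous, and $(m_\ell,P_\ell)\to(m_0,P_0)$ as $\ell\to0$. Here $P_0=\ol P=1/\tau(\mu)$ on $(0,m_0]$, while $P_0(0)=\underline P:=1/\tau(3\mu/5)$.

Call the solutions of Theorem \ref{T4} in this duct, with $\delta=1/2$, the \emph{base flows}. By \eqref{E}, we can fix $0<\mu_1<\mu_2$ so small that all base flows with $\mu\le\mu_2$ satisfy
\begin{equation}\label{base}
\inf p>\tau(1/2)\ol P .
\end{equation}
For $\ell=0$, \eqref{W} gives
\[
W(\underline P)=\tfrac52\,\tau(3\mu/5)^{1/\gamma}=:d(\mu)<3 .
\]
So the pressure of this base flow tends to $\underline P$ as $x\to\infty$, by \eqref{far}. The function $d(\mu)$ is strictly decreasing. Fix $d$ with $d(\mu_2)<d<d(\mu_1)$.

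For large $x_0\ge2$, the base flows with $\ell=0$ satisfy
\begin{align}
&\int_0^{m_0}\frac{ds}{j(\ol P,\hat p(x_0,s))}>d&&\text{if }\mu=\mu_1,\label{wide}\\
&\psi=0\ \text{ in }\{x\ge x_0-1,\ y\le1-d\}&&\text{if }\mu=\mu_2.\label{narrow}
\end{align}
Indeed, the integral in \eqref{wide} tends to $d(\mu_1)$. For $\mu=\mu_2$, the downstream limits of translates have pressure $\underline P$, so their dead water lies in $\{\psi=0\}$. By \eqref{width}, it follows that $\psi(x,1-d(\mu_2))\to0$. On the other hand, for large $x$ we have $\psi_y\ge c>0$ a.e.\ in $\N\cap\{\psi>0\}$, because $P_0(\psi)-p$ is close to $\ol P-\underline P$ there. This proves \eqref{narrow}.

Let $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. For $0<\eta\le1$, let $\N_\eta$ be the duct with upper wall $h_+$ and lower wall
\[
h_-(x)+(3-d)\,\chi\bigl((x-x_0)/\eta\bigr).
\]
The tip of the bump is the point $(x_0,1-d)$.

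\emph{(Step 2)} Let $\mu=\mu_1$. We claim that Problem \ref{P1} has no solution in $\N_\eta$ if $\eta$ and $\ell>0$ are both small. Otherwise there are solutions $(\psi_n,p_n)$ with $\eta_n,\ell_n\to0$. Compare them with the base flows for $\ell_n$. By Lemma \ref{energy} and \eqref{base}, the difference of the velocities has squared $L^2(\Sigma)$ norm at most $C(\gamma)\eta_n$. The same then holds for the pressures. By Lemma \ref{cont}, a subsequence of $\hat p_n$ converges a.e.\ to the pressure $\hat p$ of the base flow with $\ell=0$.

The flows are subsonic, so $|\nabla\psi_n|\le C_1=C_1(\gamma)$. Since $\psi_n$ vanishes at the tip, $\psi_n(x,1-d)\le C_1|x-x_0|$. Apply \eqref{width} with $y_1=1-d$ and $y_2=1$, and use Fatou's lemma. We get
\[
\int_{C_1|x-x_0|}^{m_0}\frac{ds}{j(\ol P,\hat p(x,s))}\le d\qquad\text{for a.e.\ }x\text{ near }x_0 .
\]
Letting $x\to x_0$ contradicts \eqref{wide}. This proves the claim. Fix such a small $\eta$.

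\emph{(Step 3)} Let $\mu=\mu_2$. By \eqref{narrow}, the base flow with $\ell=0$ restricts to a solution of Problem \ref{P2} in $\N_\eta$, and it satisfies \eqref{base}. By Lemma \ref{cont}, the solutions of Problem \ref{P2} in $\N_\eta$ also satisfy \eqref{base} for small $\ell>0$. By \eqref{crit}, Problem \ref{P1} is solvable for these $\ell$.

Fix $\ell>0$ so small that Steps 2 and 3 both apply. In $\N_\eta$, Problem \ref{P1} is then solvable for $\mu=\mu_2$ and not for $\mu=\mu_1$. By Theorem \ref{T1}(b), it is solvable for all sufficiently small $\mu$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A. Friedman, \emph{Jets with two fluids. I. One free boundary}, Indiana Univ. Math. J. 33 (1984), 213--247.
\bibitem{Bae} M. Bae, \emph{Stability of contact discontinuity for steady Euler system in infinite duct}, Z. Angew. Math. Phys. 64 (2013), 917--936.
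\bibitem{BP} M. Bae and H. Park, \emph{Contact discontinuities for 2-dimensional inviscid compressible flows in infinitely long nozzles}, SIAM J. Math. Anal. 51 (2019), 1730--1760.
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, New York, 1958.
\bibitem{CCF} G.-Q. Chen, J. Chen and M. Feldman, \emph{Transonic shocks and free boundary problems for the full Euler equations in infinite nozzles}, J. Math. Pures Appl. 88 (2007), 191--218.
\bibitem{CDX} G.-Q. Chen, X. Deng and W. Xiang, \emph{Global steady subsonic flows through infinitely long nozzles for the full Euler equations}, SIAM J. Math. Anal. 44 (2012), 2888--2919.
\bibitem{CHW} G.-Q. Chen, F.-M. Huang and T.-Y. Wang, \emph{Subsonic-sonic limit of approximate solutions to multidimensional steady Euler equations}, Arch. Ration. Mech. Anal. 219 (2016), 719--740.
\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, \emph{Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles}, Adv. Math. 346 (2019), 946--1008.
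\bibitem{CDY} J. Chen, X. Deng and X. You, \emph{Steady Euler flows with contact discontinuities in infinitely long nozzles}, arXiv:2607.04804 (2026).
\bibitem{DK} H. Dong and D. Kim, \emph{Elliptic equations in divergence form with partially BMO coefficients}, Arch. Ration. Mech. Anal. 196 (2010), 25--70.
\bibitem{DXX} L. Du, C. Xie and Z. Xin, \emph{Steady subsonic ideal flows through an infinitely long nozzle with large vorticity}, Comm. Math. Phys. 328 (2014), 327--354.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian and C. Xie, \emph{Analysis on the steady Euler flows with stagnation points in an infinitely long nozzle}, arXiv:2203.08375 (2022).
\bibitem{MP} M. Munk and R. Prim, \emph{On the multiplicity of steady gas flows having the same streamline pattern}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 137--141.
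\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.
\bibitem{OZ} J. Onninen and X. Zhong, \emph{Continuity of solutions of linear, degenerate elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 103--116.
\bibitem{XX1} C. Xie and Z. Xin, \emph{Global subsonic and subsonic-sonic flows through infinitely long nozzles}, Indiana Univ. Math. J. 56 (2007), 2991--3023.
\bibitem{XX2} C. Xie and Z. Xin, \emph{Existence of global steady subsonic Euler flows through infinitely long nozzles}, SIAM J. Math. Anal. 42 (2010), 751--784.
\end{thebibliography}

\end{document}
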